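# All-time validity of the infrared limit for oscillators with long-range interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infinite chain of limit-cycle oscillators whose coupling decays as $1/|n-m|^{\alpha+1}$, $0<\alpha<2$. We prove that its infrared approximation by the fractional complex Ginzburg–Landau (FGL) equation holds uniformly in space and for all times. For phase modulations of wave number $k$, which have finite size and need not decay at infinity, the error is at most $Ck^{2-\alpha}$. The constant is independent of time and of the coupling strength, and the exponent is exact. We assume the Benjamin–Feir–Newell condition and an explicit bound on the range of the phase, and show that neither can simply be dropped. The continuum limit is also uniform in time for every smooth FGL solution that tends uniformly to a synchronized state, whatever its initial size. A nonlinear fractional phase equation is justified for all times as well.

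**A fractional derivative is a convenient substitute for a sum over many distant oscillators. The substitution makes a small error at every instant. Synchronization of an infinite chain takes an unlimited time, and the phases are neutrally stable, so these errors could accumulate until the chain and the medium have nothing in common. This article shows when they do not. The error is governed by the curvature of the field, which decays integrably in time, and a maximum principle for the phase prevents its amplification.**

## 1. Introduction

Lattices of self-sustained oscillators are basic models of synchronization in physics, chemistry and biology [1]. For power-law coupling, Laskin and Zaslavsky [2] and Tarasov and Zaslavsky [3] found that long waves obey an equation with a Riesz derivative. In Ref. [3] this transform produces the FGL equation and a fractional phase equation. The derivation is formal: it keeps the leading term of the lattice symbol and does not compare solutions.

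Rigorous limits have been obtained mainly for conservative lattices. Kirkpatrick, Lenzmann and Staffilani [4] proved weak convergence to the fractional nonlinear Schrödinger equation. Hong and Yang [5] proved strong $L^2$ convergence with an error bound that grows exponentially in time; see Refs. [6,7] for planar and periodic versions. For a nearest-neighbor Schrödinger lattice, Choi [8] recently reduced the growth to a polynomial. Error estimates for difference schemes for the FGL equation, such as Ref. [9], concern bounded time intervals. The classical route to time-uniform estimates [10] uses exponential stability, which an infinite synchronized chain lacks.

For ordinary diffusion, phase equations were justified on long finite intervals in Ref. [11]. De Rijk [12] and Alexopoulos and de Rijk [13] obtained all-time results for wave trains with non-decaying perturbations. That theory removes the critical nonlinear term by the Cole–Hopf transform, which is not available for long-range coupling. Fractional phase diffusion equations were derived formally in Ref. [14]. Chen, Ha, Wang and Zhidkova [15] constructed weak solutions of the sine-coupled fractional equation on bounded domains and proved their relaxation, without treating the passage from the lattice.

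Here the transform of Ref. [3] is proved with an error that does not grow in time. The result holds in the supremum norm, for non-decaying states, and for all $0<\alpha<2$, including the value $\alpha=1$ excluded there. To our knowledge it is the first time-uniform result for this limit. From Refs. [12,13] we borrow the splitting of the propagator into a phase mode and a faster remainder. In place of the Cole–Hopf transform, we keep the critical term inside a nonlocal operator with a nonnegative kernel.

In Sec. 2, we introduce the chain and state the main results. In Sec. 3, we prove a stability estimate common to the chain and the medium. In Sec. 4, we solve the fractional phase equation, and in Sec. 5 we complete the proofs. The limits of the approximation are examined in Sec. 6, and Sec. 7 concludes. Two appendices contain the propagator bounds and the lower bound for the error.

## 2. Long-range coupled oscillators

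### 2.1 Chain and medium

Consider the chain
$$
\dot z_n=(1+ib)(1-|z_n|^2)z_n+g(1+ic)\sum_{m\ne n}\frac{z_m-z_n}{|n-m|^{\alpha+1}},\qquad g>0. \tag{1}
$$
This is the model of Ref. [3] with $g_0=-g(1+ic)$ and the uniform rotation removed. Its synchronized states are the constants of modulus one.

Put $h=g^{-1/\alpha}$ and place the $n$-th oscillator at $x=nh$. Let the measure $\nu_h$ give mass $h|y|^{-1-\alpha}$ to each nonzero $y\in h\mathbb Z$, and let $\nu_0(dy)=|y|^{-1-\alpha}dy$. With principal values understood, define
$$
\delta_yv(x)=v(x+y)-v(x),\qquad L_hv=-\int\delta_yv\,\nu_h(dy). \tag{2}
$$
Then Eq. (1) is
$$
\partial_tz=(1+ib)(1-|z|^2)z-(1+ic)L_hz \tag{3}
$$
on $h\mathbb Z$. For $h=0$ we read Eq. (3) on $\mathbb R$ and denote its solutions by $Z$. This is the FGL equation, since
$$
-L_0=d_\alpha\frac{\partial^\alpha}{\partial|x|^\alpha},\qquad d_\alpha=\frac{\pi}{\Gamma(1+\alpha)\sin(\pi\alpha/2)} .
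$$

We write $\|\cdot\|$ for the supremum norm in $x$, and $\operatorname{osc}v=\sup v-\inf v$. Lattice data are bounded. Data on $\mathbb R$ belong to $C_b^\infty$, the class of smooth functions bounded together with all derivatives.

### 2.2 Error of the Riesz derivative

The symbol of $L_0$ is $\lambda_0(\xi)=d_\alpha|\xi|^\alpha$. That of $L_h$ is $\lambda_h(\xi)=h^{-\alpha}\lambda_1(h\xi)$, where the polylogarithm expansion [3,16] gives
$$
\lambda_1(\xi)=2\sum_{n\ge1}\frac{1-\cos n\xi}{n^{1+\alpha}}=d_\alpha|\xi|^\alpha+\zeta(\alpha-1)\xi^2+O(\xi^4). \tag{4}
$$
The remainder is analytic for $|\xi|<2\pi$, and $\zeta(\alpha-1)<0$. For $\alpha=1$ one has exactly $\lambda_1=\pi|\xi|-\xi^2/2$ on this interval.

Uniformly in $h\ge0$ and $\ell>0$,
$$
\int\min(1,|y|/\ell)^p\,\nu_h(dy)\le C_p\ell^{-\alpha}\quad(p>\alpha),\qquad
\|L_hv\|\le C\ell^{-\alpha}\big(\|v\|+\ell^2\|v''\|\big). \tag{5}
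$$

**Lemma 1.** *For $v\in C_b^\infty$ and $\ell\ge h$,*
$$
\|(L_h-L_0)v\|\le Ch^{2-\alpha}\|v''\|, \tag{6}
$$
$$
\|(L_h-L_0)v+\zeta(\alpha-1)h^{2-\alpha}v''\|\le Ch^{2-\alpha}(h/\ell)^{\alpha/2}\big(\|v''\|+\ell\|v'''\|\big). \tag{7}
$$

*Proof.* Fix $x$, and put $\phi(y)=\delta_yv(x)+\delta_{-y}v(x)$ and $\Phi(r)=\sup_{|y|\le r}|\phi''(y)|$. Then $-L_0v(x)$ is the integral of $\psi=\phi\,y^{-1-\alpha}$ over $y>0$. The value $-L_hv(x)$ is its midpoint sum, with the cell $(0,h/2)$ omitted.

Since $\phi(0)=\phi'(0)=0$, we have $|\psi|\le\Phi(y)y^{1-\alpha}$ and $|\psi''|\le C\Phi(y)y^{-1-\alpha}$. Therefore
$$
|(L_h-L_0)v(x)|\le Ch^{2-\alpha}\sum_{n\ge1}n^{-1-\alpha}\Phi(2nh),
$$
which gives (6). For (7), subtract from $v$ the function $v''(x)\ell^2[1-\cos((\cdot-x)/\ell)]$, whose contribution is given by (4). What remains satisfies $\Phi(r)\le C(\|v''\|+\ell\|v'''\|)(r/\ell)^{\alpha/2}$. ∎

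### 2.3 Infrared approximation for all times

Put
$$
\sigma=(1-ib)(1+ic)=|\sigma|e^{i\gamma},\qquad \gamma=\arctan c-\arctan b,\qquad D=\operatorname{Re}\sigma=1+bc .
$$
Except in Sec. 6.2, we assume the Benjamin–Feir–Newell condition $D>0$. Equivalently,
$$
\gamma_*=\frac{\pi}{2}-|\arctan c-\arctan b|>0. \tag{8}
$$
The Kuramoto–Sakaguchi function $f(s)=|\sigma|[\sin(s+\gamma)-\sin\gamma]$ has $f'(0)=D$, and $f'>0$ for $|s|<\gamma_*$. The fractional phase equation is
$$
\partial_t\Theta=\int f(\delta_y\Theta)\,\nu_0(dy)=-\operatorname{Im}\big(\sigma e^{-i\Theta}L_0e^{i\Theta}\big). \tag{9}
$$
Fix any $\beta$ with $\alpha/2<\beta<\min(1,\alpha)$, and put $\kappa=\beta/\alpha\in(1/2,1)$.

**Theorem 1 (infrared limit).** *Let $\varphi\in C_b^\infty$ be real, with $\operatorname{osc}\varphi<\gamma_*$. The solution of (9) with $\Theta(0)=\varphi$ is global, and*
$$
\|\partial_x^j\Theta(t)\|\le C_j(1+t)^{-j/\alpha},\qquad j\ge1. \tag{10}
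$$
*There are $\epsilon_0,C>0$, depending only on $\alpha,\beta,b,c,\varphi$, with the following property. Let $g,k>0$, and suppose that each of*
$$
k,\qquad gk^\alpha,\qquad \epsilon=\sup_n|z_n(0)-e^{i\varphi(kn)}|
$$
*is at most $\epsilon_0$. Let $Z$ solve the FGL equation with $Z(x,0)=e^{i\varphi(kx/h)}$. Then $z$ and $Z$ are global, and for all $n$, $x$ and $t\ge0$,*
$$
|z_n(t)-Z(nh,t)|\le C(k^{2-\alpha}+\epsilon), \tag{11}
$$
$$
|Z(x,t)-e^{i\Theta(kx/h,\;gk^\alpha t)}|\le Cgk^\alpha. \tag{12}
$$
*The chain synchronizes locally: for $t\ge1$,*
$$
|z_n-z_m|\le C|n-m|^\beta(gt)^{-\kappa},\qquad \big||z_n|-1\big|\le Ct^{-\kappa}. \tag{13}
$$

The theorem applies to any fixed chain as $k\to0$. Periodic data give finite rings, with no dependence on the ring size. The choice $\varphi=0$ gives stability of the synchronized state against all small bounded perturbations.

The second result concerns $h\to0$ with a fixed field. The field may be large, and may have zeros, during an initial stage.

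**Theorem 2 (continuum limit).** *Let $Z$ be a bounded FGL solution on $[0,T]$. Suppose that $\|Z(T)-e^{i\varphi(\cdot/\ell_0)}\|\le\epsilon_0$, where $\varphi$ and $\epsilon_0$ are as in Theorem 1 and $\ell_0^{-\alpha}\le\epsilon_0$. Then $Z$ is global. If $h$ and $\epsilon=\sup_n|z_n(0)-Z(nh,0)|$ are small enough, then*
$$
\sup_{t\ge0}\,\sup_n|z_n(t)-Z(nh,t)|\le C_Z(h^{2-\alpha}+\epsilon).
$$

With $\varphi$ constant, this covers every solution that converges uniformly to a synchronized state.

## 3. Stability of synchronized states

All constants in this section are independent of $h\ge0$.

### 3.1 Amplitude and generalized phase

Define the real-linear maps
$$
\Pi v=\operatorname{Im}v-b\operatorname{Re}v,\qquad P=i\Pi,\qquad Av=2(1+ib)\operatorname{Re}v=2(v-Pv).
$$
Note that $\Pi((1+ic)v)=\operatorname{Im}(\sigma v)$ and $\Pi(1+ib)=0$. For $z=e^u$, the quantity $\Pi u$ is the generalized phase, and Eq. (3) becomes $\mathcal E_h(u)=0$, where
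$$
\mathcal E_h(u)=\partial_tu+(1+ib)(e^{2\operatorname{Re}u}-1)-(1+ic)I_h(u),
$$
$$
I_h(u)=\int(e^{\delta_yu}-1)\,\nu_h(dy)=-e^{-u}L_he^u .
$$
We use the notation
$$
[v]=\sup_{y\ne0}\frac{\|\delta_yv\|}{|y|^\beta},\qquad |v|_*=[v]+\|\operatorname{Re}v\|,\qquad \|v\|_\tau=\|v\|+\tau^\kappa|v|_* .
$$
The propagator at the synchronized state, the phase propagator and their difference are
$$
G(t)=e^{-t(A+(1+ic)L_h)},\qquad S(t)=e^{-tDL_h},\qquad E(t)=G(t)-S(t)P .
$$

**Lemma 2.** *For $t>0$,*
$$
\|G(t)v\|+t^\kappa|G(t)v|_*\le C\|v\|,\qquad \|E(t)v\|+t^\kappa[E(t)v]\le \frac{C\|v\|}{1+t}.
$$
*The first bound also holds for $S(t)P$.*

The proof is in Appendix 1. By translation invariance we also have $[Gv]\le C[v]$ and $[Ev]\le C[v]/(1+t)$.

Equation (3) for $z-1$ has propagator $G$ and a polynomial nonlinearity. Its solutions therefore exist locally, keep their smoothness, and continue as long as they are bounded.

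### 3.2 Smoothing

Let $\tau=\tau_0+t$ with $\tau_0\ge1$, and let $\ell=\tau^{1/\alpha}$. We shall meet coefficients $H(x,y,t)$ and $\mu(x,t)$ with
$$
|H-1|\le C\min(1,|y|/\ell)^\beta,\qquad |\mu|\le C\tau^{-\kappa}. \tag{14}
$$
Put $Bw=\int(H-1)\delta_yw\,\nu_h(dy)$. Since $2\beta>\alpha$ and $2\kappa>1$, Eq. (5) gives
$$
\|Bw\|\le \frac C\tau\big(\|w\|+\tau^\kappa[w]\big),\qquad \|\mu\operatorname{Re}w\|\le \frac C\tau\|w\|_\tau. \tag{15}
$$
The factor $1/\tau$ is not integrable, so Gronwall's inequality alone would allow errors to grow as a power of time.

**Lemma 3.** *Let $\partial_tw+Aw+(1+ic)L_hw=F$ on $[0,T]$, with $\|w\|_\tau$ bounded and $\tau\|F\|\le M\|w\|_\tau+F_0$. Then*
$$
\sup_{t\le T}\|w\|_\tau\le C_M\Big(\sup_{t\le T}\|w\|+F_0+\tau_0^\kappa\sup_{t\le\tau_0}|G(t)w(0)|_*\Big).
$$
*The same holds, with $S$ in place of $G$, for purely imaginary solutions of $\partial_tw+DL_hw=F$.*

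*Proof.* Let $N=\sup\|w\|_\tau$ and $0<\eta\le1/2$. If $t\ge\eta\tau$, Duhamel's formula from time $t-\eta\tau$ and Lemma 2 give
$$
\tau^\kappa|w(t)|_*\le C\eta^{-\kappa}\sup\|w\|+C\eta^{1-\kappa}(MN+F_0).
$$
If $t<\eta\tau$, then $t\le\tau_0$ and we start from time $0$. The first term is then replaced by $2\tau_0^\kappa|G(t)w(0)|_*$. Choose $\eta$ so that $CM\eta^{1-\kappa}\le1/2$, and absorb the term with $N$. ∎

### 3.3 Maximum principle

**Lemma 4.** *Let $a(x,y,t)\ge0$ and $|a-D|\le C\min(1,|y|^\beta)$. Let $q$ be a real classical solution of*
$$
\partial_tq=\int a\,\delta_yq\,\nu_h(dy)+\phi,
$$
*with $\|q\|+[q]$ bounded on $[0,T]$. Then $\|q(t)\|\le\|q(0)\|+\int_0^t\|\phi\|\,ds$.*

*Proof.* Replace $a$ by $D$ for $|y|<r$. This changes $\phi$ by $O(r^{2\beta-\alpha})$; call the new forcing $\phi_r$. The jumps with $|y|<r$ now generate convolution with probability measures.

Choose $\Lambda\ge\sup\int_{|y|\ge r}a\,\nu_h$. Since $a\ge0$,
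$$
\Big\|\Lambda q+\int_{|y|\ge r}a\,\delta_yq\,\nu_h\Big\|\le\Lambda\|q\|.
$$
Duhamel's formula gives $e^{\Lambda t}\|q(t)\|\le\|q(0)\|+\int_0^te^{\Lambda s}(\Lambda\|q\|+\|\phi_r\|)\,ds$. Apply Gronwall's inequality and let $r\to0$. ∎

### 3.4 Errors do not accumulate

For $M\ge1$, call a function $U$ *$M$-admissible* if, for all $t$,
$$
|U(t)|_*\le M(1+t)^{-\kappa},\qquad \operatorname{osc}\operatorname{Im}U(t)\le\gamma_*-1/M .
$$
For $h=0$ we also require $U$ to be smooth, with derivatives bounded on finite time intervals.

**Proposition 1.** *Let $U$ be $M$-admissible for $t\ge0$, with residual $R=\mathcal E_h(U)$. Let $\mathcal E_h(u)=0$, and put $w=u-U$ and*
$$
\mathcal R=\|w(0)\|+[w(0)]+\sup_t(1+t)\|R\|+\int_0^\infty\|R\|\,dt .
$$
*If $\mathcal R$ is small enough in terms of $M$, then $u$ is global and $2M$-admissible, and*
$$
\|w(t)\|_{1+t}\le C_M\mathcal R\qquad(t\ge0).
$$

*Proof.* Put $\tau=1+t$ and $N(t)=\sup_{s\le t}\|w(s)\|_{1+s}$. We work on an interval on which $N\le1/(4M)$. There $U+sw$ is $2M$-admissible for $0\le s\le1$.

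Subtracting the two equations gives, exactly,
$$
\partial_tw+Aw+(1+ic)L_hw=F,\qquad F=(1+ic)Bw-(1+ib)\mu\operatorname{Re}w-R,
$$
where
$$
H=\int_0^1e^{\delta_y(U+sw)}ds,\qquad \mu=2\int_0^1\big(e^{2\operatorname{Re}(U+sw)}-1\big)ds .
$$
These coefficients satisfy (14). Moreover $|\operatorname{Im}\delta_y(U+sw)|\le\gamma_*$, so
$$
\operatorname{Re}(\sigma H)\ge0. \tag{16}
$$
By (15) and Lemma 3,
$$
\|F\|\le C\,\frac{N+\mathcal R}{\tau},\qquad N(t)\le C\Big(\mathcal R+\sup_{s\le t}\|w(s)\|\Big). \tag{17}
$$
Duhamel's formula and Gronwall's inequality give the preliminary bound
$$
N(t)\le C\mathcal R(1+t)^C. \tag{18}
$$

To remove this growth, write $w=iq+w_1$ with
$$
q=S(t)\Pi w(0)+\int_0^tS(t-s)\Pi F\,ds,\qquad w_1=E(t)w(0)+\int_0^tE(t-s)F\,ds .
$$
We have the elementary bounds
$$
\int_0^t\frac{ds}{(1+t-s)(1+s)}\le\frac{C\log(2+t)}{\tau},\qquad
\int_0^t\frac{(t-s)^{-\kappa}\,ds}{(1+t-s)(1+s)}\le\frac C\tau .
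$$
Together with Lemma 2 and (17), they give
$$
\|w_1\|+\tau^\kappa[w_1]\le C\tau^{\kappa-1}(N+\mathcal R). \tag{19}
$$

The term with $\mu$ drops out of $\Pi F$. Hence $\partial_tq=-DL_hq+\Pi F$ takes the form
$$
\partial_tq=\int\operatorname{Re}(\sigma H)\,\delta_yq\,\nu_h(dy)+\operatorname{Im}(\sigma Bw_1)-\Pi R .
$$
The critical term now belongs to an operator whose kernel is nonnegative, by (16). By (15) and (19), $\|Bw_1\|\le C\tau^{\kappa-2}(N+\mathcal R)$, and $\tau^{\kappa-2}$ is integrable. Lemma 4 and (19) yield
$$
\|w(t)\|\le C\mathcal R+C(1+t)^{\kappa-1}N(t)+C\int_0^t(1+s)^{\kappa-2}N(s)\,ds .
$$

Insert this into (17) and split the time axis at $T_1\ge1$. For $t\ge T_1$,
$$
N(t)\le C\mathcal R+CN(T_1)+CT_1^{\kappa-1}N(t).
$$
Fix $T_1$ so that the last coefficient is at most $1/2$, and use (18) up to time $T_1$. We obtain $N(t)\le C_M\mathcal R$.

For small $\mathcal R$ this improves the assumption $N\le1/(4M)$. Since $N$ is continuous, and $e^u$ stays bounded and away from zero, the solution and the estimate extend to all times. ∎

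## 4. Nonlinear long-range interaction of phases

### 4.1 Decay of derivatives

**Lemma 5.** *Let $u$ solve $\mathcal E_0(u)=0$, or let $u=i\Theta$ with $\Theta$ solving (9). With $\tau=\tau_0+t$, $\tau_0\ge1$, assume $|u|_*\le M\tau^{-\kappa}$ and*
$$
\|\partial_x^ju(0)\|+\tau_0\|\partial_x^j\operatorname{Re}u(0)\|\le M_j\tau_0^{-j/\alpha}\qquad(j\ge1).
$$
*Then $\|\partial_x^ju\|_\tau\le C_j\tau^{-j/\alpha}$ for $j\ge1$. The constants are independent of $\tau_0$ and of the time interval.*

*Proof.* We use induction on $j$. The function $w=\ell^j\partial_x^ju$, with $\ell=\tau^{1/\alpha}$, satisfies the equation of Lemma 3 with
$$
F=(1+ic)Bw-(1+ib)\mu\operatorname{Re}w+\frac{j}{\alpha\tau}w+F_j,
$$
where $H=e^{\delta_yu}$ and $\mu=2(e^{2\operatorname{Re}u}-1)$ obey (14). For the phase equation, use the second form of Lemma 3 with forcing $PF$.

Each term of $F_j$ contains at least two factors involving lower derivatives. These are either factors $\ell^p\delta_y\partial_x^pu$ under $\int\nu_0$, or factors $\ell^p\partial_x^p\operatorname{Re}u$, with $1\le p<j$. By induction they are $O(\min(1,|y|/\ell)^\beta)$ and $O(\tau^{-\kappa})$, respectively. Thus $\|F_j\|\le C/\tau$.

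For the initial term, write
$$
G(t)w(0)=w(0)-\int_0^tG(s)\big(A+(1+ic)L_0\big)w(0)\,ds .
$$
The assumptions and (5) give $|w(0)|_*\le C\tau_0^{-\kappa}$ and $\|(A+(1+ic)L_0)w(0)\|\le C/\tau_0$. By Lemma 2, $|G(t)w(0)|_*\le C\tau_0^{-\kappa}$ for $t\le\tau_0$. For the phase equation it suffices that $[S(t)w(0)]\le[w(0)]$.

Lemma 3 now gives $\sup\|w\|_\tau\le C(1+\sup\|w\|)$ on every finite interval. Finally,
$$
\|\partial_x^ju\|\le r^\beta[\partial_x^ju]+r^{\beta-1}[\partial_x^{j-1}u].
$$
Taking $r=\eta\ell$ gives $\|w\|\le\eta^\beta\|w\|_\tau+C_\eta$, and a small $\eta$ closes the estimate. ∎

### 4.2 Global solution of the fractional phase equation

Write (9) as
$$
\partial_t\Theta+DL_0\Theta=\int[f(\delta_y\Theta)-D\delta_y\Theta]\,\nu_0(dy).
$$
The integrand vanishes to second order in $\delta_y\Theta$. By (5), the right side is locally Lipschitz from $C^{j,\beta}$ to $C^j$. Duhamel's formula and Lemma 2 give a unique local solution in $C^{j,\beta}$, and we take $j\ge3$.

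While $\operatorname{osc}\Theta<\gamma_*$, Lemma 4 applies to $\Theta$ minus any constant, with $a=\int_0^1f'(s\delta_y\Theta)\,ds$. Hence $\operatorname{osc}\Theta\le\operatorname{osc}\varphi$ throughout. On the range of the differences $\delta_y\Theta$ we therefore have $f'\ge m_0>0$.

We claim that
$$
[\Theta(t)]<K(1+t)^{-\kappa} \tag{20}
$$
for a sufficiently large $K>[\varphi]$. The argument is the modulus-of-continuity method of Ref. [17], with a doubling step taken from the refined basic coupling of Ref. [18].

Suppose that equality first occurs at $t_1>0$. The separations of nearly extremal pairs of points stay in a compact subset of $(0,\infty)$, because $\Theta$ is bounded and Lipschitz. Pass to a limit of translates by the Arzelà–Ascoli theorem, and reflect $x$ if needed. We may then assume that for some $x$ and $r>0$,
$$
\Theta(x+r,t_1)-\Theta(x,t_1)=\omega:=K(1+t_1)^{-\kappa}r^\beta .
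$$
Since the non-strict bound holds at earlier times,
$$
\Theta_t(x+r,t_1)-\Theta_t(x,t_1)\ge-\frac{\kappa\omega}{1+t_1}. \tag{21}
$$

Put $d(y)=\Theta(x+r+y,t_1)-\Theta(x+y,t_1)-\omega$. The Hölder bound at distances $r$ and $2r$ gives
$$
d(y)\le0,\qquad d(y)+d(y+r)\le-(2-2^\beta)\omega .
$$
Also $d(y)=\delta_y\Theta(x+r)-\delta_y\Theta(x)$. By (9), the left side of (21) is at most
$$
m_0\int d\,\nu_0\le \frac{m_0}{(3r)^{1+\alpha}}\int_r^{2r}[d(y)+d(y+r)]\,dy\le-\frac{m_0(2-2^\beta)}{3^{1+\alpha}}\,\frac{\omega}{r^\alpha}.
$$
Thus $r^\alpha\ge(1+t_1)/C$, and so $\omega\ge KC^{-\kappa}$, with $C$ independent of $K$. For large $K$ this contradicts $\omega\le\operatorname{osc}\varphi$. This proves (20).

The proof of Lemma 5 uses only Duhamel's formula, so with $\tau_0=1$ it bounds each $C^{j,\beta}$ norm on the interval of existence. Consequently $\Theta$ is global and smooth, and (10) holds.

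### 4.3 Phase-coupled chain

Consider the chain with nonlinear long-range interaction
$$
\dot\theta_n=g\sum_{m\ne n}\frac{f(\theta_m-\theta_n)}{|n-m|^{\alpha+1}},\qquad \theta_n(0)=\varphi(kn). \tag{22}
$$
For $b=c=0$ this is the Kuramoto chain of Ref. [3] with equal frequencies and attractive coupling. Equation (9) corrects the phase equation given there, where the two exponentials in the sine are added rather than subtracted.

**Theorem 3.** *If $\varphi$ is as in Theorem 1, then for all $g,k>0$, all $n$ and all $t\ge0$,*
$$
|\theta_n(t)-\Theta(kn,gk^\alpha t)|\le Ck^{2-\alpha}.
$$

*Proof.* In the variables $(kn,gk^\alpha t)$, Eq. (22) is Eq. (9) with $\nu_k$ in place of $\nu_0$. As in Sec. 4.2, $\operatorname{osc}\theta\le\operatorname{osc}\varphi$. The difference $\theta-\Theta$ therefore satisfies the equation of Lemma 4, with $a\ge0$ an average of $f'$. By (6) and (10), the forcing obeys
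$$
\|\phi\|\le|\sigma|\,\|(L_k-L_0)e^{i\Theta}\|\le Ck^{2-\alpha}(1+t)^{-2/\alpha}.
$$
This is integrable in time because $\alpha<2$. ∎

## 5. Fractional Ginzburg–Landau equation

### 5.1 Slowly modulated solutions

Put $\ell_0=h/k$, $\tau_0=\ell_0^\alpha=1/(gk^\alpha)$ and $\tau=\tau_0+t$. By scale invariance, $\vartheta(x,t)=\Theta(x/\ell_0,t/\tau_0)$ solves (9). Define
$$
V=(1+ic)I_0(i\vartheta),\qquad \rho=\tfrac12\operatorname{Re}V,\qquad U=i\vartheta+(1+ib)\rho .
$$
Equation (9) says that $i\vartheta_t=PV=V-2(1+ib)\rho$. Hence
$$
\mathcal E_0(U)=(1+ib)\big(\rho_t+e^{2\rho}-1-2\rho\big)-(1+ic)\big[I_0(U)-I_0(i\vartheta)\big].
$$

Say that $v$ has order $p$ if $\|\partial_x^jv\|\le C_j\tau^{-p-j/\alpha}$ for all $j\ge0$. Orders add under multiplication, and by (5) the operator $L_0$ raises the order by one.

By (10), $e^{\pm i\vartheta}$ has order $0$. So $\vartheta_t$, $\rho$ and $e^{\pm U}-e^{\pm i\vartheta}$ have order $1$. It follows that $\rho_t$, $I_0(U)-I_0(i\vartheta)$ and $\mathcal E_0(U)$ have order $2$.

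For large $\tau_0$ the function $U$ is $M$-admissible, with $M$ independent of $\tau_0$. Apply Proposition 1 with $h=0$ and $u(0)=i\vartheta(0)$, so that $\mathcal R\le C/\tau_0$. We obtain a global solution $Z=e^u$ with
$$
\|u-U\|_{1+t}\le C/\tau_0 .
$$
This proves (12).

Since $\tau\le\tau_0(1+t)$, it also gives $|u|_*\le C\tau^{-\kappa}$. Lemma 5 yields
$$
\|\partial_x^jZ(t)\|\le C_j(\tau_0+t)^{-j/\alpha},\qquad j\ge1. \tag{23}
$$

### 5.2 From the medium to the chain

**Proposition 2.** *Let $Z$ be a global FGL solution with $\|Z\|\le M$ on $[0,T]$, where $T\ge1$. Suppose that $Z(T+t)=e^{U(t)}$ with $U$ $M$-admissible. Let $z$ solve (3) for some $h\ge0$, and put*
$$
\mathcal D=\|z(0)-Z(0)\|+h^{2-\alpha}\Big(\sup_t(1+t)\|Z_{xx}\|+\int_0^\infty\|Z_{xx}\|\,dt\Big).
$$
*If $\mathcal D$ is small enough in terms of $M$ and $T$, then $z$ is global and $\sup_t\|z-Z\|\le C_{M,T}\mathcal D$. Moreover, $z(T+t)$ has a $2M$-admissible logarithm.*

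*Proof.* On $[0,T]$, the difference $v=z-Z$ satisfies $\partial_tv+Av+(1+ic)L_hv=F$. By (6), $\|F\|\le C(\|v\|+\mathcal D)$ while $\|v\|\le1$. Lemma 2 and Gronwall's inequality give $\|v\|\le C\mathcal D$ on $[0,T]$, and then $[v(T)]\le C\mathcal D$. The same two bounds hold for $\log(z/Z)$ at time $T$.

For later times, the residual of $U$ on the lattice is
$$
\mathcal E_h(U)=(1+ic)Z^{-1}(L_h-L_0)Z .
$$
By (6), Proposition 1 applies with $\mathcal R\le C\mathcal D$. ∎

*Proof of Theorem 1.* Estimates (10) and (12) are already proved. Apply Proposition 2 with $T=1$ to the solution of Sec. 5.1. By (23),
$$
\mathcal D\le\epsilon+Ch^{2-\alpha}\tau_0^{1-2/\alpha}=\epsilon+Ck^{2-\alpha}.
$$
This gives (11), and admissibility gives (13). No constant depends on $h$, and hence none depends on $g$. ∎

*Proof of Theorem 2.* Use Proposition 2 with $h=0$ to compare $Z(T+\cdot)$ with the solution of Sec. 5.1 at scale $\ell_0$. It follows that $Z$ is global and has an admissible logarithm from time $T+1$ on.

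Lemma 5 with $\tau_0=1$ gives $\|Z_{xx}\|\le C_Z(1+t)^{-2/\alpha}$. A second application of Proposition 2, now with $h>0$, has $\mathcal D\le\epsilon+C_Zh^{2-\alpha}$. ∎

## 6. Limits of the approximation

### 6.1 Exactness of the rate

**Theorem 4.** *In Theorem 1, fix $g$, take $\epsilon=0$, and let $\varphi$ be nonconstant. Then*
$$
\liminf_{k\to0}\;k^{\alpha-2}\sup_{n,\,t\ge0}|z_n(t)-Z(nh,t)|>0 .
$$

The proof is in Appendix 2. Thus the exponent in (11) cannot be improved for any nontrivial profile.

### 6.2 Benjamin–Feir instability

The determinant of $A+\lambda(1+ic)$ is $\lambda[2D+(1+c^2)\lambda]$. For $D<0$ it is negative at small $\lambda>0$. The state $z\equiv1$ is then linearly unstable among sequences of a large fixed period. These obey a finite system of ordinary differential equations, so the state is Lyapunov unstable. Hence (11) is false for $D<0$, already for $\varphi=0$ and small $\epsilon>0$.

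### 6.3 Large phase modulations

Let $b\ne c$ and take the plane wave $\varphi(x)=x$. Both solutions remain plane waves. Their squared amplitudes tend to $1-\lambda$ and their frequencies to $(b-c)\lambda$. Here $\lambda=g\lambda_1(k)$ for the chain and $\lambda=gd_\alpha k^\alpha$ for the medium. By (4) these values differ for small $k$, so the two waves eventually pass through antiphase. Estimate (11) therefore fails for this unbounded phase.

For $\alpha<1$, boundedness of the phase is not enough either, in contrast with the result for ordinary diffusion in Ref. [13]. Take $b=c$, $\epsilon=0$, and $\varphi$ equal to $0$ for $x\le0$ and to $2\pi$ for $x\ge1$. Suppose that (10)–(12) held for a fixed $g$ and small $k$.

The difference $v=z-1$ stays in $\ell^2(\mathbb Z)$. Since $b=c$, the energy
$$
\frac g2\langle v,L_1v\rangle+\frac14\sum_n(1-|z_n|^2)^2
$$
does not increase. By continuity in time, $\Theta$ remains near $0$ on the far left and near $2\pi$ on the far right, so it always takes the value $\pi$. By (10)–(12), $\operatorname{Re}z_n<0$ on an interval $J$ of sites whose length $|J|$ tends to infinity with time.

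However, the Cauchy–Schwarz inequality and the energy bound give
$$
|J|^2\le\Big|\sum_{n\in J}v_n\Big|^2\le C\langle v,L_1v\rangle\int_{-\pi}^{\pi}\frac{\min(|J|,|\xi|^{-1})^2}{|\xi|^\alpha}\,d\xi\le C|J|^{1+\alpha}.
$$
This is impossible for $\alpha<1$. So Theorem 1 does not extend to $\operatorname{osc}\varphi=2\pi$.

## 7. Conclusion

For a chain with power-law coupling, the FGL equation describes the entire approach to synchronization, at every site, with an error of exact order $k^{2-\alpha}$. Two facts are responsible. The lattice correction to the Riesz derivative is a second derivative, which decays as $t^{-2/\alpha}$ and is integrable in time for $\alpha<2$. The phase obeys a maximum principle up to integrable terms, so this correction is amplified only by a bounded factor.

The angle $\gamma_*$ is exactly the range in which the phase coupling is monotone. We do not know whether it is also the optimal range for (11). The borderline case $1+bc=0$, unequal natural frequencies and conservative lattices are not covered by the present argument.

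## Appendix 1: Estimates of the propagator

We prove Lemma 2. Identify $\mathbb C$ with $\mathbb R^2$. The symbols of $G$ and $E$ are $\mathsf G=e^{-t\mathsf M}$ and $\mathsf E=\mathsf G-e^{-tD\lambda}P$, evaluated at $\lambda=\lambda_h(\xi)$, where
$$
\mathsf M=\begin{pmatrix}2+\lambda&-c\lambda\\2b+c\lambda&\lambda\end{pmatrix}.
$$
We first show that for some $\eta>0$, all $\lambda\ge0$ and $j=0,1$,
$$
|\partial_\lambda^j\mathsf G|+(1+t)|\partial_\lambda^j\mathsf E|\le Ct^je^{-\eta t\lambda}. \tag{24}
$$

For $\lambda>0$, the trace $2+2\lambda$ and the determinant $2D\lambda+(1+c^2)\lambda^2$ are positive. So both eigenvalues have positive real part. For large $\lambda$, the symmetric part of $\mathsf M$ is at least $\lambda/2$.

For small $\lambda$, the eigenvalues are $\mu_1=D\lambda+O(\lambda^2)$ and $\mu_2=2+O(\lambda)$. They are analytic in $\lambda$, as is the spectral projection $P_1=P+O(\lambda)$ of $\mu_1$.

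These facts and compactness give $|\mathsf G|\le Ce^{-\eta t\lambda}$. The case $j=1$ follows from
$$
\partial_\lambda\mathsf G=-\int_0^t\mathsf G(t-s)(1+ic)\mathsf G(s)\,ds .
$$
The same bounds hold for $\mathsf E$. After decreasing $\eta$, they imply (24) when $t\le1$ or when $\lambda$ is bounded away from zero.

For $t\ge1$ and small $\lambda$, write
$$
\mathsf E=\big(e^{-t\mu_1}P_1-e^{-tD\lambda}P\big)+e^{-t\mu_2}(1-P_1).
$$
The bracket is $O(\lambda+t\lambda^2)e^{-tD\lambda/2}$, and its $\lambda$-derivative is $O(1+t\lambda+t^2\lambda^2)e^{-tD\lambda/2}$. The last term and its derivative are $O(te^{-t})$. This completes the proof of (24).

Now let $\mathsf m(\xi)$ be $\mathsf G$ or $(1+t)\mathsf E$ as a function of $\xi$, let $K$ be its kernel, and put $\ell=t^{1/\alpha}$. By (4), $\lambda_h\ge|\xi|^\alpha/C$ and $|\lambda_h'|\le C|\xi|^{\alpha-1}$ for $|\xi|\le\pi/h$. Choose $1<p\le2$ with $p(1-\alpha)<1$. Then (24) gives
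$$
\|\mathsf m\|_{L^p}\le C\ell^{-1/p},\qquad \|\mathsf m'\|_{L^p}\le C\ell^{1-1/p}.
$$
On the lattice, these norms are taken over one period, and $h\mathbb Z$ carries $h$ times the counting measure.

Apply the Hölder and Hausdorff–Young inequalities to $K$ on $0<|x|\le\ell$ and to $xK$ on $|x|>\ell$. The lattice site $x=0$ contributes at most $\sup|\mathsf m|$. Thus
$$
\|K\|_{L^1}\le C\big(\sup|\mathsf m|+\ell^{1/p}\|\mathsf m\|_{L^p}+\ell^{1/p-1}\|\mathsf m'\|_{L^p}\big)\le C .
$$
The same calculation for $(e^{i\xi y}-1)\mathsf m$ gives $\|\delta_yK\|_{L^1}\le C|y|/\ell$. Hence
$$
\|\delta_yK\|_{L^1}\le C\min(1,|y|/\ell)\le C|y|^\beta t^{-\kappa}.
$$
This proves the supremum and Hölder bounds. Finally, $\operatorname{Re}Gv=\operatorname{Re}Ev$, $(1+t)^{-1}\le t^{-\kappa}$ and $SP=G-E$, which give the remaining assertions. ∎

## Appendix 2: Lower bound for the error

We prove Theorem 4, using the notation of Sec. 5.1. Put $w=\log(z/Z)$. Proposition 1, applied from $t=0$ with $U=\log Z$, gives $\|w\|_{1+t}\le Ck^{2-\alpha}$. By (5),
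$$
\int|\delta_yw|^2\,\nu_h(dy)\le \frac{Ck^{4-2\alpha}}{1+t}.
$$
Subtract the equations for $\log z$ and $\log Z$, apply $\Pi$, and expand $e^{\delta_yw}$ to first order. We get
$$
\partial_t\Pi w=\operatorname{Im}\Big\{\frac\sigma Z\big[wL_hZ-L_h(Zw)-(L_h-L_0)Z\big]\Big\}+O\Big(\frac{k^{4-2\alpha}}{1+t}\Big).
$$

Take a real $\chi\in C_c^\infty$ and $T>0$. Multiply by $k\chi(kn)$, sum over $n$, and integrate over $0\le t\le T\tau_0$. By (5) and (23), $\|L_hZ\|\le C/\tau_0$.

The second differences of $\chi(\cdot/\ell_0)/Z$ at step $y$ are $O(\min(1,|y|/\ell_0)^2)$ and are supported on $O(1/k)$ sites. Hence
$$
k\sum_n\big|L_h\big(\chi(\cdot/\ell_0)/Z\big)(nh)\big|\le C/\tau_0 .
$$
Using the symmetry of $L_h$, we obtain
$$
\Big|\int_0^{T\tau_0}k\sum_n\chi(kn)\operatorname{Im}\Big\{\frac\sigma Z(L_h-L_0)Z\Big\}dt\Big|\le C\sup_t\|w\|+Ck^{4-2\alpha}\log(2+T\tau_0).
$$
For fixed $g$, the last term is $o(k^{2-\alpha})$.

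By (7) and (23),
$$
(L_h-L_0)Z=-\zeta(\alpha-1)h^{2-\alpha}\big(Z_{xx}+o(\ell_0^{-2})\big).
$$
Interpolation between (12) and the third-derivative bounds shows that $\ell_0^2Z_{xx}/Z\to i\Theta_{xx}-\Theta_x^2$ uniformly, in the slow variables. Since $\tau_0h^{2-\alpha}\ell_0^{-2}=k^{2-\alpha}$,
$$
\liminf_{k\to0}k^{\alpha-2}\sup_t\|w\|\ge\frac{|\zeta(\alpha-1)|}{C}\Big|\int_0^T\!\!\int\chi\,\big[D\Theta_{xx}-(c-b)\Theta_x^2\big]dx\,dt\Big| .
$$

Suppose that $D\varphi''-(c-b)\varphi'^2$ vanished identically. Then $\varphi$ (for $b=c$) or $e^{(b-c)\varphi/D}$ (for $b\ne c$) would be affine and bounded, hence constant. So the right side is positive for a suitable $\chi$ and small $T$. Since $\|w\|\le C\|z-Z\|$, the theorem follows. ∎
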